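\documentclass[a4paper,UKenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{A Short Proof that $st$-Planar Graphs Have Planar Straight-Line Dominance Drawings}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for Planar Straight-Line Dominance Drawings}
\authorrunning{Claude}
\Copyright{Claude}
\keywords{dominance drawings, $st$-planar graphs, straight-line drawings, two-dimensional orders}
\ccsdesc[500]{Theory of computation~Computational geometry}

\begin{document}
\maketitle

\begin{abstract}
Which $st$-planar graphs can be drawn with straight edges and no crossings, so that one vertex reaches another exactly when the second dominates the first? Angelini, Bekos, Di Battista, Frati, Grilli, and Ortali gave constructions for several classes of graphs in 2025, and showed in 2026 that all $st$-planar graphs have such drawings. We give a short proof of the general theorem, and hence of each of its special cases. We subdivide every edge and decide in advance in which ratio the new vertex will divide it. The two coordinates can then be chosen independently of each other, and one explicit formula gives both. The drawing preserves the embedding of the graph.
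\end{abstract}

\section{Introduction}

A drawing of a directed graph is a \emph{dominance drawing} if a directed path leads from a vertex $u$ to a vertex $v$ precisely when $x(u)\le x(v)$ and $y(u)\le y(v)$. In such a drawing, reachability is decided by two comparisons. Every $st$-planar graph has a dominance drawing, since its reachability relation is the intersection of two linear orders~\cite{bfr,kameda}. Every $st$-planar graph also has an upward planar straight-line drawing~\cite{dt}. It was long unknown whether one straight-line drawing can always be both planar and a dominance drawing.

Di Battista, Tamassia, and Tollis~\cite{dtt} obtained such drawings for the $st$-planar graphs without transitive edges. For the other graphs they subdivide the transitive edges, which leaves a bend on each of them. Bertolazzi et al.~\cite{bcdtt} dealt with series-parallel digraphs. Angelini, Bekos, Di Battista, Frati, Grilli, and Ortali~\cite{classes} added Hamiltonian graphs, three families of $st$-plane $3$-trees, left-non-transitive graphs, and graphs of span two, with a separate construction for each class. They also showed that the $y$-coordinates cannot in general be prescribed, and that contracting and re-expanding edges does not suffice.

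The same authors recently settled the question for all $st$-plane graphs~\cite{all}. They subdivide the transitive edges, keep the two vertex orders of~\cite{dtt}, and allot a square to each vertex. The sizes of the squares must be such that every transitive edge passes through the square of its subdivision vertex. These sizes are fixed one at a time. A perturbation lemma shows that a small enough new square does not spoil the edges already treated. A four-case analysis of a degenerate drawing, in which the remaining squares have size zero, shows that the new edge meets its square.

We reprove this theorem without the induction on the sizes, the degenerate drawings, and their case analysis. The proof has two steps.

\begin{itemize}
\item In Section~\ref{se:line}, we assign to each edge $e$ a ratio $\tau_e\in(0,1)$. We show that each of the two orders of the subdivided graph can be realized on the real line so that the subdivision vertex of $e$ lies at fraction $\tau_e$ of the way from the tail of $e$ to its head. The positions come from a product formula, which is checked by two estimates.
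\item In Section~\ref{se:plane}, we use the two realizations as $x$- and $y$-coordinates. Since they share the ratios, no edge bends. Planarity then follows from dominance. All the existence theorems of~\cite{classes} are special cases of the result.
\end{itemize}

Subdividing the edges and using two orders goes back to~\cite{dtt}. Three further ingredients already appear in~\cite{all}: reserving room for each vertex by prefix sums of weights, ranking the edges by their endpoints, and Lemma~\ref{le:between} below. What is new is that the ratios are fixed beforehand, which makes the problem one-dimensional, and the formula that solves this problem. We make no attempt to save area: our drawings lie on a grid of doubly exponential size.

\section{Preliminaries}\label{se:preliminaries}

Graphs are finite and simple, and have at least one edge. An \emph{$st$-plane graph} is an acyclic digraph with a single source $s$ and a single sink $t$, embedded in the plane with $s$ and $t$ on the outer face. A digraph is \emph{$st$-planar} if it has such an embedding. We recall two standard facts; see~\cite[Chapter~4]{book}. First, the edges leaving a vertex are consecutive around it, and so are the edges entering it. Each of the two groups is thus ordered from left to right (at $s$ and $t$, starting from the outer face). Second, the graph can be built from its right boundary, a directed path from $s$ to $t$, by adding the internal faces from right to left. Each step attaches on the left a directed path, with new internal vertices, from a vertex of the current left boundary to a later one.

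Throughout, $G=(V,E)$ is an $st$-plane graph, and $e^-$ and $e^+$ denote the tail and the head of an edge $e$. We subdivide \emph{every} edge once and give the new vertex the name of the edge. The resulting graph has vertex set $W=V\cup E$ and arcs $(e^-,e)$ and $(e,e^+)$. For $z,w\in W$, we write $z\preceq w$ if it contains a directed path, possibly of length zero, from $z$ to $w$. On $V$, this is reachability in $G$. For an edge $e$ and any $z\ne e$, we have
\begin{equation}\label{eq:cover}
z\preceq e \iff z\preceq e^- \qquad\text{and}\qquad e\preceq z \iff e^+\preceq z .
\end{equation}
In particular, two edges with a common tail, or with a common head, are incomparable.

The next lemma is classical~\cite{dtt,kameda}. We include a proof for completeness; it uses the insertion rule that is applied to left-non-transitive graphs in~\cite{classes}.

\begin{lemma}\label{le:orders}
There are linear orders $<_1$ and $<_2$ of $W$ such that:
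\begin{itemize}
\item[(a)] $z\preceq w$ if and only if $z\le_1 w$ and $z\le_2 w$; and
\item[(b)] if $e$ and $f$ have a common tail or a common head, and $e$ is to the left of $f$ there, then $e<_1f$ and $f<_2e$.
\end{itemize}
\end{lemma}

\begin{proof}
We build the subdivided graph from right to left. Besides (a) and (b), we maintain (c): if $c$ is on the left boundary, then $z\le_1c$ implies $z\preceq c$, and $c\le_2z$ implies $c\preceq z$. Initially, both orders follow the right boundary. When a path from $a$ to $b$ is attached, we insert its internal vertices, in path order, immediately after $a$ in $<_1$ and immediately before $b$ in $<_2$. Reachability among old vertices is unchanged, as $a\preceq b$ held already. For a new vertex $p$ and an old vertex $z$, property (c) gives
\[
z<_1p\iff z\preceq a\iff z\preceq p
\qquad\text{and}\qquad
p<_2z\iff b\preceq z\iff p\preceq z .
\]
Also, $z\preceq a$ implies $z<_2p$, and $b\preceq z$ implies $p<_1z$. This proves (a), and (c) for the new vertices. An old vertex $c$ that stays on the left boundary has $c\preceq p$ or $p\preceq c$, so it still satisfies (c). Finally, among the edges leaving $a$, the new leftmost one is first in $<_1$; among the edges entering $b$, the new leftmost one is last in $<_2$. By incomparability and (a), this yields (b).
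\end{proof}

The following is a form of~\cite[Properties 1 and 2]{all}.

\begin{lemma}\label{le:between}
Let $<$ be either of $<_1$ and $<_2$, and let $e,f\in E$.
\begin{itemize}
\item[(i)] If $f^-<e<f$, then $f^-\preceq e^-$.
\item[(ii)] If $e<f<e^+$, then $f^+\preceq e^+$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $<'$ be the other order. By~\eqref{eq:cover}, each hypothesis rules out $e\preceq f$, so $f<'e$. Hence $f^-<'f<'e<'e^+$. By Lemma~\ref{le:orders}(a), we get $f^-\preceq e$ in (i) and $f\preceq e^+$ in (ii). Now apply~\eqref{eq:cover}.
\end{proof}

\section{Drawings on a Line}\label{se:line}

Take a topological numbering $h$ of $V$ and sort the edges by non-decreasing $h(e^-)+h(e^+)$. Let $r(e)\in\{1,\dots,|E|\}$ be the position of $e$ in this list. As $G$ has no parallel edges,
\begin{equation}\label{eq:rank}
f\ne e,\quad f^-\preceq e^-,\quad f^+\preceq e^+ \qquad\Longrightarrow\qquad r(f)<r(e).
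\end{equation}
Let $N=|W|$ and define the \emph{ratio} of $e$ as
\[
\tau_e=N^{\,1-2^{r(e)}}\in(0,1).
\]
The same ratios serve both orders.

\begin{lemma}\label{le:line}
Let $<$ be either of $<_1$ and $<_2$. There is a map $\varphi\colon W\to\mathbb R$, strictly increasing with respect to $<$, such that every edge $e$ satisfies
\begin{equation}\label{eq:ratio}
\varphi(e)=(1-\tau_e)\,\varphi(e^-)+\tau_e\,\varphi(e^+).
\end{equation}
\end{lemma}

\begin{proof}
We give each element of $W$ a slot on the line. Starting from slots of unit length, every edge $f$ shrinks the slots from its tail up to, but excluding, its own.

\smallskip\noindent{\bf Construction:} For $z\in W$, let
\[
C(z)=\{f\in E : f^-\le z<f\},\qquad
g(z)=\prod_{f\in C(z)}N^{-2^{r(f)}},\qquad
L(z)=\sum_{w<z}g(w).
\]
The \emph{slot} of $z$ is the interval $[L(z),L(z)+g(z))$. The slots are disjoint and occur in the order $<$. Set $\varphi(v)=L(v)$ for $v\in V$, and define $\varphi(e)$ by~\eqref{eq:ratio} for $e\in E$.

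\smallskip\noindent{\bf Correctness:} It suffices to show that $\varphi(e)$ lies in the slot of $e$, for each edge $e=(u,v)$. Put $k=2^{r(e)}$, so that $\tau_e=N^{1-k}$. We need two estimates.

\begin{itemize}
\item[(A)] \emph{If $u\le z<e$, then $g(z)\le N^{-k}g(e)$.}

Let $f\in C(e)$. Lemma~\ref{le:between}(i) gives $f^-\le u\le z<e<f$, so $f\in C(z)$. Thus $C(z)$ contains $C(e)$. It also contains $e$, which is not in $C(e)$ and contributes the factor $N^{-k}$.

\item[(B)] \emph{If $u\le z<v$, then $g(z)\le N^{k-2}g(e)$.}

By (A), we may assume that $e\le z$. Let $f\in C(e)\setminus C(z)$. Then $f^-<e<f\le z<v$, so both parts of Lemma~\ref{le:between} apply, and $r(f)<r(e)$ by~\eqref{eq:rank}. Hence $g(z)/g(e)$ is at most $\prod_{1\le j<r(e)}N^{2^j}=N^{k-2}$.
\end{itemize}

Both $L(e)-L(u)$ and $D:=L(v)-L(u)$ are sums of fewer than $N$ terms $g(z)$. Those of the first sum are bounded by (A). Those of the second are bounded by (B), and one of them is $g(e)$. Therefore
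\[
L(e)-L(u)\;<\;N^{1-k}g(e)\;\le\;\tau_eD\;<\;N^{1-k}N^{k-1}g(e)\;=\;g(e).
\]
Since $\varphi(e)=L(u)+\tau_eD$, we conclude that $L(e)<\varphi(e)<L(u)+g(e)<L(e)+g(e)$.
\end{proof}

\section{Drawings in the Plane}\label{se:plane}

We now combine the two drawings on a line.

\begin{theorem}\label{th:main}
Every $st$-plane graph has a planar straight-line dominance drawing that respects its embedding and in which all $x$-coordinates, as well as all $y$-coordinates, are distinct.
\end{theorem}

\begin{proof}
Let $\varphi_1$ and $\varphi_2$ be the maps given by Lemma~\ref{le:line} for $<_1$ and $<_2$.

\smallskip\noindent{\bf Construction:} Place each $z\in W$ at $(\varphi_1(z),\varphi_2(z))$ and identify it with this point. Draw each edge $e$ of $G$ as the segment from $e^-$ to $e^+$. Since~\eqref{eq:ratio} holds in both coordinates with the same ratio, the point $e$ is interior to this segment. It splits the segment into a closed \emph{lower part}, from $e^-$ to $e$, and a closed \emph{upper part}, from $e$ to $e^+$.

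\smallskip\noindent{\bf Dominance:} For points $p$ and $q$, write $p\le q$ if the inequality holds in both coordinates. The maps $\varphi_1$ and $\varphi_2$ are strictly increasing, so no $x$- or $y$-coordinate is repeated, and Lemma~\ref{le:orders}(a) says that
\[
z\le w\iff z\preceq w\qquad\text{for all } z,w\in W.
\]
In particular, we have a dominance drawing of $G$, and all its edges have positive slope.

\smallskip\noindent{\bf Planarity:} This is the known fact that dominance excludes crossings when there are no transitive edges~\cite{dtt}; here it follows directly from~\eqref{eq:cover}. Suppose that distinct edges $e$ and $f$ share a point $q$. We show that $q$ is a common endpoint.
\begin{itemize}
\item Let $q$ be on both lower parts. Then $e^-\le q\le f$, so $e^-\preceq f^-$. Likewise $f^-\preceq e^-$, so $e^-=f^-$. If $q$ were not this common tail, the points $e$ and $f$ would lie on one ray of positive slope and would be comparable. This is impossible for edges with a common tail. The argument for two upper parts is symmetric.
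\item Let $q$ be on the lower part of $e$ and on the upper part of $f$. Then $f\le q\le e$, so $f^+\preceq e^-$. As $e^-\le q\le f^+$, we get $q=e^-=f^+$.
\end{itemize}

\smallskip\noindent{\bf Embedding:} The edges leaving a vertex lie in its first quadrant, and those entering it lie in its third quadrant. If $e$ is to the left of $f$ in either group, then the point $e$ is above and to the left of the point $f$, by Lemma~\ref{le:orders}(b). Hence the edges have the prescribed cyclic order around every vertex. The third quadrant of $s$ is empty, so the outer face is the prescribed one, too.
\end{proof}

Every graph treated by an existence theorem of~\cite{classes} is $st$-planar, so we have the following.

\begin{corollary}
Planar straight-line dominance drawings exist for all Hamiltonian $st$-planar graphs; for all $st$-plane $3$-trees, including the upper, deep, and sink-dominant ones; for all left-non-transitive $st$-plane graphs; and for all $st$-planar span-$2$ graphs.
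\end{corollary}

The negative results of~\cite{classes} are separate statements, and they do not conflict with our construction: no edge is contracted, and the spacing of the $y$-coordinates depends on the graph.

\section{Conclusions and Open Problems}

We have shown that the bends in the drawing of Di Battista, Tamassia, and Tollis can be removed by respacing each axis on its own, once the two axes agree on a ratio for every edge. The coordinates are explicit. Multiplying them by $N^{2^{|E|+1}-2}$ places the vertices of $G$ on an integer grid of side less than $N^{2^{|E|+1}}$.

Exponential area is sometimes necessary even for upward planar straight-line drawings~\cite{dtt}. We do not know whether it is always sufficient for planar straight-line dominance drawings. In our setting, the question is whether the ratios can be chosen so that both one-dimensional problems have solutions with polynomially many bits.

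\end{document}
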